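\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\mult}{\operatorname{mult}}

\title{Exceptional units and cyclic resultants below the linear bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\alpha$ be an algebraic integer of degree $d$, and suppose that $\alpha-1,\alpha^2-1,\ldots,\alpha^n-1$ are all units. Stewart conjectured that $n=o(d)$. We prove this unless the Mahler measure of $\alpha$ is bounded by a fixed power of $d$. In particular, we prove it for generators of Galois extensions. The result follows from an effective theorem saying that most cyclic resultants of an irreducible polynomial of large measure have their expected size well before the exponent reaches the degree. The case of polynomially bounded measure remains open.
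\end{abstract}

\section{Introduction}

The cyclic resultants of a polynomial $f=a_0\prod_{i=1}^d(x-\alpha_i)\in\mathbb Z[x]$ are the integers
$$D_k=|\operatorname{Res}(f,x^k-1)|=|a_0|^k\prod_i|\alpha_i^k-1|.$$
They count periodic points of toral automorphisms, and they measure the homology of cyclic branched covers of knots. When no root of $f$ is a root of unity, their exponential growth rate is the Mahler measure $M(f)=|a_0|\prod_i\max(1,|\alpha_i|)$. However, this growth can take a long time to begin. For example, if $f$ is the minimal polynomial of an algebraic integer $\alpha$, then $D_k=1$ exactly when $\alpha^k-1$ is a unit, and this can happen many times in a row.

Write $E_0(\alpha)$ for the largest $n$ such that $\alpha^k-1$ is a unit for all $1\le k\le n$, and $e(d)$ for the maximum of $E_0(\alpha)$ over algebraic integers of degree $d$. Silverman \cite{Sil} proved that a unit of degree $d$, other than a root of unity, has $O(d^{1+0.7/\log\log d})$ unit values among all cyclotomic polynomials. Stewart \cite{St1} proved that
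$$e(d)\ll d\,(\log d)^4/(\log\log d)^3,$$
and conjectured that $e(d)/d\to0$ (see also \cite{St2}). In the other direction, Mossinghoff, Pinner and Vaaler \cite{MPV} gave examples of arbitrarily large degree with $E_0(\alpha)\gg\sqrt d$.

The goal of this paper is to get below $d$. Our main result is the following.

\begin{thm}\label{thm:main}
For every $\varepsilon\in(0,1)$ there is an effectively computable $T_0(\varepsilon)$ with the following property. Let $T\ge T_0(\varepsilon)$, and let $f\in\mathbb Z[x]$ be irreducible, with degree $d\ge T$ and $M(f)\ge d^T$. If
$$d\,(\log T)^{-1/4}\le n\le d,$$
then $D_k\ge M(f)^{(1-\varepsilon)k}$ for all but at most $\varepsilon n$ of the integers $1\le k\le n$.
\end{thm}

Since $D_k\le 2^dM(f)^k$ for every $k$, this is essentially the true size. Taking $\varepsilon=1/2$ and $n=\lceil d(\log T)^{-1/4}\rceil$ gives a bound for exceptional units.

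\begin{cor}\label{cor:units}
Let $T\ge T_0(1/2)$, and let $\alpha$ be an algebraic integer of degree $d\ge T$ whose Mahler measure is at least $d^T$. Then
$$E_0(\alpha)<d\,(\log T)^{-1/4}.$$
\end{cor}

Thus for each $c>0$ there is an effective $C$ such that $E_0(\alpha)\ge cd$ and $d\ge C$ force $M(\alpha)\le d^C$. We do not prove Stewart's conjecture in full, because our method says nothing about this last range. For some families of numbers that range is known to be empty.

\begin{cor}\label{cor:galois}
If $\alpha$ is an algebraic integer of degree $d\ge2$, is not a root of unity, and generates a Galois extension of $\mathbb Q$, then $E_0(\alpha)\ll d/(\log d)^{1/4}$.
\end{cor}

\begin{proof}
Amoroso and Masser \cite{AM} proved that such an $\alpha$ has $\log M(\alpha)\gg_\epsilon d^{1-\epsilon}$ for every $\epsilon>0$. For large $d$ we may therefore take $T=\sqrt d$. Bounded degrees are covered by Stewart's estimate.
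\end{proof}

The point of Corollary \ref{cor:units} is its explicit and uniform threshold. For a fixed $d$, the theorem of Ru and Wong \cite{RW}, applied to the hyperplanes $f(\zeta)=0$ in the space of coefficients, shows that $E_0(\alpha)\ll\sqrt d$ with finitely many exceptions. That argument rests on the Subspace Theorem and gives no bound for the measure of the exceptions. For related uniform questions see Yap \cite{Yap}, and Cheng \cite{Ch}, who estimates cyclic resultants under a uniform $abc$ hypothesis.

There is a simple reason why $d$ is a natural barrier. If $D_k$ is small, then some root of $f$ is extremely close to a $k$-th root of unity. One such root can account for only boundedly many $k$ of a given order of magnitude, and there are only $d$ roots. This counting, which is Runge's method, cannot go further.

We look at \emph{pairs} of roots instead. A pair approximates a torsion point of $(\mathbb C^\times)^2$, and this point has unusually few conjugates when the orders of its coordinates have a large common divisor. Each dyadic range for the common divisor only recovers the linear bound. However, a single polynomial in two variables can vanish at the points from all of the ranges, with multiplicities adapted to each, and its degree grows only like the square root of the number of ranges. This gives an unbounded saving.

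The tools come from several places. Interpolation determinants were used in Lehmer's problem by Cantor and Straus \cite{CS} and developed by Laurent \cite{Lau}. We show that our determinant is nonzero by the standard passage from positivity on a blow-up to separation of jets \cite[\S5.1]{Laz}, where positivity comes from a theorem of Beukers and Smyth \cite{BS}. Lower bounds for sums of greatest common divisors, of the kind we need, were studied by de la Bret\`eche, Munsch and Tenenbaum \cite{BMT}.

In \S\ref{sec:approx} we turn small resultants into approximations by roots of unity. In \S\ref{sec:obstructions} we give two obstructions to having too many such approximations, and in \S\ref{sec:main} we combine them to prove Theorem \ref{thm:main}.

\section{Approximating roots of unity}\label{sec:approx}

\subsection{Notation and background}

Throughout, $f$ is irreducible of sufficiently large degree $d$, and $L=\log M(f)>0$. Thus the roots $\alpha_i$ are nonzero, are not roots of unity, and have Weil height $L/d$. Each $D_k$ is a positive integer. We fix $n\le d$ and put $\eta=d^{-8}$. In this section and the next, implied constants are absolute unless we indicate otherwise.

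Two distinct roots of unity whose ratio has order at most $N$ are at distance at least $4/N$. So the root of unity in the following definition is unique.

\begin{defn}
The root $\alpha_i$ is \emph{close} if $|\alpha_i-\zeta_i|<\eta$ for a root of unity $\zeta_i$ of order $k_i\le n$. In this case we define $R_i>0$ by $|\alpha_i-\zeta_i|=\eta e^{-R_i}$. We write $r(k)$ for the sum of the $R_i$ over the close roots with $k_i=k$.
\end{defn}

\begin{lem}\label{lem:deficit}
For $1\le k\le n$ we have
$$\sum_{e\mid k}r(e)-d\ \le\ kL-\log D_k\ \le\ \sum_{e\mid k}r(e)+O(d\log d).$$
In particular $r(k)\le kL+d$.
\end{lem}

\begin{proof}
The middle term is $\sum_i\tau_i$, where
$$e^{-\tau_i}=\frac{|\alpha_i^k-1|}{\max(1,|\alpha_i|)^k}.$$
We always have $\tau_i\ge-\log2$. If $\alpha_i$ is close and $k_i\mid k$, then $|\alpha_i^k-1|\le k(1+\eta)^k\eta e^{-R_i}\le e^{-R_i}$, so $\tau_i\ge R_i$. This gives the first inequality.

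For the second, write $\alpha_i=\zeta e^z$ with $\zeta^k=1$ and $|\operatorname{Im}z|\le\pi/k$. Then $e^{-\tau_i}=|1-e^{\pm kz}|$, with the sign chosen so that $\operatorname{Re}(\pm kz)\le0$. Hence
$$e^{-\tau_i}\gg\min(1,|z|)\gg\min(1,|\alpha_i-\zeta|).$$
The right side is at least $\eta$ unless $\alpha_i$ is close and $\zeta=\zeta_i$. In that case $k_i\mid k$ and the right side is $\eta e^{-R_i}$.

The last assertion follows because $D_k\ge1$.
\end{proof}

\subsection{Dependent roots}

We say that $i$ and $j$ are \emph{dependent} if $\alpha_i^u\alpha_j^v=1$ for some integers $(u,v)\ne(0,0)$. Comparing heights gives $|u|=|v|$, so either $\alpha_i/\alpha_j$ or $\alpha_i\alpha_j$ is a root of unity. The condition that $\alpha_i/\alpha_j$ is a root of unity is a Galois invariant equivalence relation, so its classes all have the same size $w$. Each $i$ is therefore dependent with at most $2w$ indices.

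\begin{lem}\label{lem:classes}
Let $c>0$, and suppose that $r(k)>0$ for at least $cn$ integers $k\le n$. Then $w\ll_c(d/n)^2$.
\end{lem}

\begin{proof}
For a set $\cP$ of primes, consider the relation that $\alpha_i/\alpha_j$ is a root of unity of order prime to every $p\in\cP$. This is again a Galois invariant equivalence relation. If its classes are not singletons, then adding to $\cP$ a prime dividing the order of a nontrivial ratio at least halves their size. So we can choose $\cP$ with $|\cP|\le\log_2w$ for which the classes are singletons.

Let $k_\cP$ be the largest divisor of $k$ composed of primes in $\cP$. Since $\log p/(p-1)\ll p^{-1/2}$,
$$\sum_{k\le n}\log k_\cP\le n\sum_{p\in\cP}\frac{\log p}{p-1}\ll n\sqrt{\log 2w}.$$
Hence there is a $G\ll_cw^{1/4}$ such that $k_\cP\le G$ for all but $cn/2$ integers $k\le n$. At least $cn/2$ close roots then have $(k_i)_\cP\le G$.

Suppose that $\alpha_i$ and $\alpha_j$ are close and that $\xi=\alpha_i/\alpha_j$ is a root of unity. Then $\xi$ has degree at most $d^2$, and so has order at most $2d^4$. Thus $\zeta_i/(\xi\zeta_j)$ has order at most $2d^6$, while $|\zeta_i-\xi\zeta_j|<2\eta$. It follows that $\xi=\zeta_i/\zeta_j$. If moreover $\zeta_i$ and $\zeta_j$ have the same $\cP$-primary component, then $i=j$ by the choice of $\cP$.

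There are at most $G^2$ roots of unity of order at most $G$. So each of the $d/w$ original classes contains at most $G^2$ of our $cn/2$ roots, and $cn/2\le(d/w)G^2\ll_cdw^{-1/2}$.
\end{proof}

\section{Obstructions}\label{sec:obstructions}

\subsection{The separation obstruction}

The first obstruction limits the number of pairs of roots which nearly satisfy one multiplicative relation. The proof uses the smoothing argument of Favre and Rivera-Letelier \cite{FRL}.

\begin{lem}\label{lem:separation}
Let $u,v$ be nonzero integers and let $t>0$. Suppose that $P$ pairs $(i,j)$ satisfy $0<|\alpha_i^u-\alpha_j^v|\le e^{-t}/d$. Then
$$Pt\ll d(|u|+|v|)L+dw\log d.$$
\end{lem}

\begin{proof}
List the numbers $\alpha_i^u$ and $\alpha_i^v$, with repetitions, as $z_1,\ldots,z_{2d}$. At most $8dw$ ordered pairs $(p,q)$ have $z_p=z_q$. Let $b>0$ be the leading coefficient of the primitive integer polynomial with these roots, so that
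$$\log b+\sum_p\log^+|z_p|=(|u|+|v|)L.$$
The number $b^{4d}\prod_{z_p\ne z_q}(z_p-z_q)$ is rational and nonzero, and it is integral at every finite place by Gauss's lemma. Therefore
\begin{equation}\label{eq:disc}
\sum_{z_p\ne z_q}\log|z_p-z_q|\ge-4d\log b.
\end{equation}

Let $\mu$ be the average of the uniform probability measures on the circles of radius $1/d$ about the $z_p$. The difference between $\mu$ and Haar measure on the unit circle has nonnegative logarithmic energy. That is,
$$\iint\log|z-z'|\,d\mu\,d\mu\le2\int\log^+|z|\,d\mu.$$
The average of $\log|z-z'|$ over the circles about $z_p$ and $z_q$ is at least $\log\max(|z_p-z_q|,1/d)$. So
$$\sum_{p,q}\log\max(|z_p-z_q|,1/d)\le4d\sum_p\log^+|z_p|+8d.$$
Subtracting \eqref{eq:disc} gives
$$\sum_{z_p\ne z_q}\log^+\frac1{d|z_p-z_q|}\le4d(|u|+|v|)L+8d+8dw\log d.$$
Each of the $P$ pairs contributes at least $t$ to the left side.
\end{proof}

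\subsection{Interpolation at torsion points}

A \emph{torsion point} is a pair of roots of unity. A \emph{torsion curve} is a curve $x^ay^b=\xi$, where $\gcd(a,b)=1$ and $\xi$ is a root of unity. We regard curves as lying in $\mathbb P^1\times\mathbb P^1$, and say that a curve of bidegree $(\delta_1,\delta_2)$ has \emph{degree} $\delta=\delta_1+\delta_2$. Thus the torsion curve above has degree $|a|+|b|$.

\begin{thm}[\cite{BS}]\label{thm:BS}
An irreducible curve in $(\mathbb C^\times)^2$ which is not a torsion curve contains at most $22V$ torsion points, where $V$ is the area of its Newton polygon.
\end{thm}

\begin{defn}
A \emph{weighting} is a finitely supported, Galois invariant function $m$ from torsion points to nonnegative integers. We write $\|m\|^2=\sum_\omega m(\omega)^2$. A weighting \emph{fits in degree $A$}, for an integer $A$, if
\begin{enumerate}
\item $A\ge8d$ and $A\ge24\|m\|$, and
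\item $\sum_{\omega\in C}m(\omega)\le A\delta/4$ for every torsion curve $C$, where $\delta$ is the degree of $C$.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:interpolation}
Suppose that $m$ fits in degree $A$. On the space of complex polynomials of degree at most $A$ in each of $x$ and $y$, the following linear functionals are linearly independent:
\begin{itemize}
\item the Taylor coefficients of total order less than $m(\omega)$ at each torsion point $\omega$, and
\item the values at the $d^2$ points $(\alpha_i,\alpha_j)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $X$ be the blow-up of $\mathbb P^1\times\mathbb P^1$ at the points $\omega$ in the support of $m$ and at the points $z=(\alpha_i,\alpha_j)$. Write $E_\omega$ and $E_z$ for the exceptional curves, and $H$ for the pullback of the class of bidegree $(1,1)$. We claim that
$$N=(A+2)H-\sum_\omega(m(\omega)+1)E_\omega-2\sum_zE_z$$
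is ample.

We have $N^2\ge2A^2-4\|m\|^2-4d^2>0$, and $N$ is positive on each exceptional curve. Every other irreducible curve in $X$ is the strict transform of a curve $C$ of some degree $\delta=\delta_1+\delta_2$. Its intersection with $N$ is
\begin{equation}\label{eq:intersection}
(A+2)\delta-\sum_\omega(m(\omega)+1)\mult_\omega C-2\sum_z\mult_zC.
\end{equation}
Intersecting $C$ with the $d$ lines $x=\alpha_i$ gives $\sum_z\mult_zC\le d\delta$, and this also holds if $C$ is one of those lines. So the last term subtracted in \eqref{eq:intersection} is at most $A\delta/4$.

If $C$ is a torsion curve, then it is smooth in $(\mathbb C^\times)^2$, and the sum over $\omega$ is at most $A\delta/2$ by hypothesis. Otherwise $C$ has at most $22\delta_1\delta_2$ torsion points by Theorem \ref{thm:BS}, and the genus formula gives
$$\sum_\omega\mult_\omega C\,(\mult_\omega C-1)\le2\delta_1\delta_2.$$
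Since $j^2\le1+2j(j-1)$ for every positive integer $j$, we get
$$\sum_\omega(\mult_\omega C)^2\le26\delta_1\delta_2\le9\delta^2.$$
By Cauchy--Schwarz, the sum over $\omega$ in \eqref{eq:intersection} is then at most $6\|m\|\delta\le A\delta/4$. In both cases \eqref{eq:intersection} is positive, so $N$ is ample by the Nakai--Moishezon criterion.

Kodaira vanishing now shows that
$$K_X+N=AH-\sum_\omega m(\omega)E_\omega-\sum_zE_z$$
has vanishing $H^1$. Its pushforward is $\mathcal I(A,A)$, where $\mathcal I$ is the ideal sheaf of functions vanishing to order $m(\omega)$ at each $\omega$ and vanishing at each $z$. Hence $H^1(\mathcal I(A,A))=0$, and $H^0(\mathcal O(A,A))$ surjects onto $H^0(\mathcal O/\mathcal I)$. This is the required independence.
\end{proof}

\subsection{The determinant obstruction}

The second obstruction applies to pairs of roots near many different torsion points at once.

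\begin{prop}\label{prop:determinant}
Suppose that $m$ fits in degree $A\le d^2$, and that $m(\omega)\le B$ for all $\omega$, where $B\ge1$. Let $\cT$ be a set of pairs $(i,j)$ of close roots with $R_i,R_j\ge t>0$. Then
$$t\sum_{(i,j)\in\cT}m(\zeta_i,\zeta_j)\le2AdL+O(BA^2\log d).$$
\end{prop}

\begin{proof}
Form the matrix whose rows are the functionals of Lemma \ref{lem:interpolation}, evaluated on the monomials $x^uy^v$ with $0\le u,v\le A$. The rows are independent, so there are $\rho\le(A+1)^2$ of them and some $\rho\times\rho$ minor $\Delta$ is nonzero.

The Galois group permutes the rows, so $\Delta^2$ is rational. The Taylor rows have entries
$$\binom up\binom vq\omega_1^{u-p}\omega_2^{v-q},\qquad p+q<m(\omega).$$
These are algebraic integers of absolute value at most $A^B$. At any place, the entries $\alpha_i^u\alpha_j^v$ of the row $(i,j)$ are bounded by
$$\max(1,|\alpha_i|)^A\max(1,|\alpha_j|)^A.$$
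By Gauss's lemma, the product of these bounds at a finite place is $|a_0|^{-2Ad}$. So $a_0^{2Ad}\Delta$ is an algebraic integer with nonzero rational square, and
$$|a_0^{2Ad}\Delta|\ge1.$$
At the complex place, the product of the same bounds is $(M(f)/|a_0|)^{2Ad}$.

For each $(i,j)\in\cT$, put $m_{ij}=m(\zeta_i,\zeta_j)$. If $m_{ij}\ge1$, subtract from the row $(i,j)$ its Taylor expansion about $(\zeta_i,\zeta_j)$ in orders less than $m_{ij}$. This is a combination of Taylor rows, so $\Delta$ is unchanged. Each new entry is at most
$$\sum_{s\ge m_{ij}}\binom{2A}{s}(\eta e^{-t})^s\le\sum_{s\ge m_{ij}}(e^{-t}/2)^s\le e^{-tm_{ij}}.$$
Expanding the determinant now gives
$$0\le\log|a_0^{2Ad}\Delta|\le2AdL-t\sum_{\cT}m_{ij}+\rho B\log A+\log\rho!,$$
as required.
\end{proof}

\section{Main result}\label{sec:main}

We now prove Theorem \ref{thm:main}. Suppose that more than $\varepsilon n$ integers $k\le n$ have $D_k<M(f)^{(1-\varepsilon)k}$. From here on implied constants may depend on $\varepsilon$, and $T$ is large in terms of $\varepsilon$. All of the constants are effective. Put
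$$B=\lfloor T^{1/10}\rfloor,\qquad J=\log B,\qquad K=(\log T)^{1/4}\asymp J^{1/4}.$$
The hypotheses give
\begin{equation}\label{eq:sizes}
B^{10}\le d,\qquad n\le d\le Kn,\qquad L\ge B^{10}\log d.
\end{equation}

In \S\ref{sec:roots} we select many roots which are about equally close to roots of unity. In \S\ref{sec:pairs} we show that their orders have many large common divisors. In \S\ref{sec:curves} we use the separation obstruction to check that the resulting weighting fits, and in \S\ref{sec:end} we apply the determinant obstruction.

\subsection{Choosing roots}\label{sec:roots}

Let $\theta\in(0,1)$ be a small constant, and put $Y=B^\theta$. Write $k_Y$ for the largest divisor of $k$ composed of primes at most $Y$, and $\nu(k)$ for the number of distinct primes dividing $k_Y$.

\begin{defn}
An integer $k\le n$ is \emph{typical} if
$$k>\theta n,\qquad\varphi(k)\ge\theta k,\qquad k_Y\le\theta B,\qquad\nu(k)\ge0.99\log\log Y.$$
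\end{defn}

We have the standard estimates, with absolute constants,
$$\sum_{k\le n}\frac k{\varphi(k)}\ll n,\qquad\sum_{k\le n}\log k_Y\ll n\log Y,$$
$$\sum_{k\le n}(\nu(k)-\log\log Y)^2\ll n\log\log Y,$$
the last being the Tur\'an--Kubilius inequality. So once $T$ is large in terms of $\theta$, each of the four conditions fails for $O(\theta n)$ integers, again with an absolute constant. We fix $\theta=\theta(\varepsilon)$ so that at most $\varepsilon^3n/10$ integers $k\le n$ are not typical.

\begin{lem}\label{lem:mass}
The sum of $r(k)$ over the typical $k$ is $\gg n^2L$. Moreover $w\ll K^2$.
\end{lem}

\begin{proof}
The integers $k$ with small $D_k$ have sum at least $(\varepsilon n)^2/2$. Summing Lemma \ref{lem:deficit} over them gives
$$\tfrac12\varepsilon^3n^2L\le n\sum_{e\le n}\frac{r(e)}e+O(nd\log d).$$
By \eqref{eq:sizes}, $d\log d=o(nL)$ as $T\to\infty$. Since $r(e)\le eL+d$, the integers $e$ which are not typical contribute at most $\varepsilon^3nL/10+O(d\log d)$ to the sum. So the typical $e$ contribute at least $\varepsilon^3nL/4$. As they exceed $\theta n$, the first assertion follows.

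We also have $r(k)\le2nL$ for every $k\le n$. Hence $r(k)>0$ for $\gg n$ values of $k$, and Lemma \ref{lem:classes} gives $w\ll K^2$.
\end{proof}

Consider the close roots for which $k_i$ is typical. There are at most $d\le Kn$ of them, and their $R_i$ sum to $\gg n^2L$. So for a suitable constant $c>0$, those with $R_i<cnL/K$ account for at most half of the sum. The remaining $R_i$ are at most $2nL$, and therefore lie in $O(\log K)$ dyadic intervals. Choosing the interval which contributes most, we obtain a number $t$ and a set $I$ of close roots with typical orders such that
\begin{equation}\label{eq:I}
R_i\ge t\ \ (i\in I),\qquad\frac{nL}K\ll t\le2nL,\qquad t|I|\gg\frac{n^2L}{\log K}.
\end{equation}
In particular $|I|\gg n/\log K$. Also, each $k$ is the order $k_i$ for at most $r(k)/t\ll K$ members of $I$.

\subsection{Counting pairs}\label{sec:pairs}

Put $g_{ij}=\gcd(k_i,k_j)$. Let $\cT$ be the set of ordered pairs $(i,j)\in I\times I$ which are not dependent and have $g_{ij}\ge n/B$, and let
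$$Q=\sum_{(i,j)\in\cT}g_{ij}.$$
The next lemma is the source of the saving over the linear bound.

\begin{lem}\label{lem:gcd}
We have $Q\gg|I|^2J^{11/20}$.
\end{lem}

\begin{proof}
Let $\cG$ be the set of integers $g\in[n/B,n]$ with $\varphi(g)\ge\theta g$, and let $S_g$ be the number of $i\in I$ with $g\mid k_i$.

If $k$ is typical and $e\mid k_Y$, then $g=ek/k_Y$ is a divisor of $k$ lying in $\cG$, and $\nu(g)=\nu(e)$. Since $0.99\log(3/2)>2/5$, this gives
\begin{equation}\label{eq:first}
\sum_{g\in\cG}2^{-\nu(g)}S_g\ge\sum_{i\in I}(3/2)^{\nu(k_i)}\gg|I|\,J^{2/5}.
\end{equation}

A multiplicative function $h$ with values in $[0,1]$ satisfies
$$\sum_{g\le Z}h(g)\ll\frac Z{\log Z}\sum_{g\le Z}\frac{h(g)}g$$
for $Z\ge2$, by \cite[Theorem III.3.5]{Ten}. Taking $h=4^{-\nu}$ and using Mertens' theorem, we get $\sum_{g\le Z}4^{-\nu(g)}\ll Z(\log Y)^{-3/4}$ for $Z\ge Y$. The interval $[n/B,n]$ lies above $Y$ and is covered by $O(J)$ dyadic intervals, so
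\begin{equation}\label{eq:second}
\sum_{g\in\cG}\frac{4^{-\nu(g)}}{\varphi(g)}\ll J^{1/4}.
\end{equation}

By Cauchy--Schwarz, \eqref{eq:first} and \eqref{eq:second} give
$$\sum_{g\in\cG}\varphi(g)S_g^2\gg|I|^2J^{4/5-1/4}=|I|^2J^{11/20}.$$
Because $g_{ij}=\sum_{g\mid g_{ij}}\varphi(g)$, the left side is at most the sum of $g_{ij}$ over all pairs in $I\times I$ with $g_{ij}\ge n/B$. The dependent pairs contribute at most
$$2wn|I|\ll|I|^2K^2\log K$$
to this sum. Since $K^2\asymp J^{1/2}$, their contribution is negligible.
\end{proof}

Combining Lemma \ref{lem:gcd} with \eqref{eq:sizes} and \eqref{eq:I}, we see that
\begin{equation}\label{eq:Lambda}
\Lambda:=\frac{t\sqrt Q}{ndL}\gg\frac{J^{11/40}}{K\log K}\gg\frac{J^{1/40}}{\log J}.
\end{equation}
Thus $\Lambda\to\infty$ as $T\to\infty$.

\subsection{Torsion curves}\label{sec:curves}

For $(i,j)\in\cT$, let $O_{ij}$ be the Galois orbit of $(\zeta_i,\zeta_j)$. Give each point of $O_{ij}$ the weight
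$$m_{ij}=\lceil Bg_{ij}/n\rceil,$$
and give all other torsion points weight zero. This defines a weighting $m$, since the weight depends only on the orders of the two coordinates.

We have $m_{ij}\le B$ and $m_{ij}\le2Bg_{ij}/n$, while
$$|O_{ij}|=\varphi(\operatorname{lcm}(k_i,k_j))\le n^2/g_{ij}.$$
Therefore
\begin{equation}\label{eq:orbit}
m_{ij}|O_{ij}|\le2Bn\qquad\text{and}\qquad\|m\|^2\le4B^2Q.
\end{equation}

\begin{lem}\label{lem:fits}
The weighting $m$ fits in degree $A=\lceil48B\sqrt Q\,\rceil$, and $A\le d^2$.
\end{lem}

\begin{proof}
Since $t\le2nL$, we have $\sqrt Q\ge\Lambda d/2$, so $A\ge8d$. By \eqref{eq:orbit} we have $A\ge24\|m\|$. Since $Q\le d^3$ and $B\le d^{1/10}$, we also have $A\le d^2$.

Now let $C$ be a torsion curve $x^ay^b=\xi$ of degree $\delta$, and let $s$ be the order of $\xi$. Let $P$ be the number of $(i,j)\in\cT$ for which $O_{ij}$ meets $C$. We may assume that $P>0$.

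For such a pair, $(x,y)\mapsto x^ay^b$ maps $O_{ij}$ equivariantly onto the primitive $s$-th roots of unity. So exactly $|O_{ij}|/\varphi(s)$ points of $O_{ij}$ lie on $C$, and \eqref{eq:orbit} gives
\begin{equation}\label{eq:load}
\sum_{\omega\in C}m(\omega)\le\frac{2BnP}{\varphi(s)}.
\end{equation}
Furthermore $s$ divides $k_ik_j$, so $s\le d^2$ and $\varphi(s)\ge\theta^2s$. We claim that
\begin{equation}\label{eq:P}
P\ll\varphi(s)\,\delta\,\frac{dL}t.
\end{equation}
Note that $dL/t\ge1/2$. There are three cases.

First, if $\delta\ge d^2$, then \eqref{eq:P} follows from $P\le d^2$.

Second, suppose that $ab=0$, and by symmetry that $b=0$. Then each of the $P$ pairs has $k_i=s$, so there are $O(K)$ choices for $i$. Since $g_{ij}\ge n/B$, the fraction $k_j/k_i$ has numerator and denominator at most $B$ in lowest terms. So there are at most $B^2$ choices for $k_j$, and $O(K)$ choices of $j$ for each. As $s$ is typical, $P\ll K^2B^2\ll n\ll\varphi(s)$.

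Third, suppose that $ab\ne0$ and $\delta<d^2$. Put $u=as$ and $v=-bs$, so that $|u|+|v|=s\delta\le d^4$. Each of the $P$ pairs has $\zeta_i^u=\zeta_j^v$, and hence
$$|\alpha_i^u-\alpha_j^v|\le2d^4\eta e^{-t}\le e^{-t}/d.$$
This difference is nonzero because $i$ and $j$ are not dependent. Lemma \ref{lem:separation} gives $Pt\ll ds\delta L+dw\log d$. Since $w\log d\ll K^2\log d\le L$ and $s\ll\varphi(s)$, this proves \eqref{eq:P}.

Substituting \eqref{eq:P} in \eqref{eq:load}, we get
$$\sum_{\omega\in C}m(\omega)\ll\frac{BndL}t\,\delta=\frac{B\sqrt Q}{\Lambda}\,\delta.$$
For large $T$ this is at most $A\delta/4$, by \eqref{eq:Lambda}.
\end{proof}

\subsection{The contradiction}\label{sec:end}

By Lemma \ref{lem:fits} we may apply Proposition \ref{prop:determinant}. Since $m_{ij}\ge Bg_{ij}/n$, it gives
$$\frac{tBQ}n\ll B\sqrt Q\,dL+B^3Q\log d.$$
Dividing by the left side, and using \eqref{eq:sizes} and \eqref{eq:I}, we obtain
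$$1\ll\frac1\Lambda+\frac{nB^2\log d}t\ll\frac1\Lambda+\frac{KB^2\log d}L\le\frac1\Lambda+\frac K{B^8}.$$
The right side tends to zero as $T\to\infty$. This contradiction proves Theorem \ref{thm:main}.\qed

\section{Future directions}

To finish the proof of Stewart's conjecture one must treat numbers with $M(\alpha)\le d^C$. These are of particular interest, since Silverman's experiments \cite{Sil} found many exceptional units among numbers of small measure. The main obstacle in our argument is the term $BA^2\log d$ in Proposition \ref{prop:determinant}. It comes from the size of the determinant and of its Taylor rows, and it swamps the main terms when $L\ll\log d$. A different way of controlling these rows would be needed.

We have not tried to optimize the exponent $1/4$, but this method cannot save more than a power of $\log d$, because there are only $O(\log d)$ dyadic ranges for a common divisor. The examples of \cite{MPV} and the ineffective bound from \cite{RW} both point to $\sqrt d$ as the true order of $e(d)$. It would be interesting to prove an effective bound $E_0(\alpha)\le d^{1-c}$, even for numbers of very large measure.

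\begin{thebibliography}{99}

\bibitem{AM} F.~Amoroso and D.~Masser, \emph{Lower bounds for the height in Galois extensions}, Bull. Lond. Math. Soc. 48 (2016), 1008--1012.

\bibitem{BS} F.~Beukers and C.~J.~Smyth, \emph{Cyclotomic points on curves}, in Number theory for the millennium I, A K Peters, 2002, 67--85.

\bibitem{BMT} R.~de la Bret\`eche, M.~Munsch and G.~Tenenbaum, \emph{Small G\'al sums and applications}, J. Lond. Math. Soc. 103 (2021), 336--352.

\bibitem{CS} D.~C.~Cantor and E.~G.~Straus, \emph{On a conjecture of D.~H.~Lehmer}, Acta Arith. 42 (1982), 97--100.

\bibitem{Ch} Q.~Cheng, \emph{Small sums of roots of unity: polylogarithmic exceptional sets and conditional separation}, arXiv:2610.27231.

\bibitem{FRL} C.~Favre and J.~Rivera-Letelier, \emph{\'Equidistribution quantitative des points de petite hauteur sur la droite projective}, Math. Ann. 335 (2006), 311--361.

\bibitem{Lau} M.~Laurent, \emph{Sur quelques r\'esultats r\'ecents de transcendance}, Ast\'erisque 198--200 (1991), 209--230.

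\bibitem{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem{MPV} M.~J.~Mossinghoff, C.~G.~Pinner and J.~D.~Vaaler, \emph{Perturbing polynomials with all their roots on the unit circle}, Math. Comp. 67 (1998), 1707--1726.

\bibitem{RW} M.~Ru and P.-M.~Wong, \emph{Integral points of $\mathbb P^n-\{2n+1$ hyperplanes in general position$\}$}, Invent. Math. 106 (1991), 195--216.

\bibitem{Sil} J.~H.~Silverman, \emph{Exceptional units and numbers of small Mahler measure}, Experiment. Math. 4 (1995), 69--83.

\bibitem{St1} C.~L.~Stewart, \emph{Exceptional units and cyclic resultants}, Acta Arith. 155 (2012), 407--418.

\bibitem{St2} C.~L.~Stewart, \emph{Exceptional units and cyclic resultants, II}, Contemp. Math. 587 (2013), 191--200.

\bibitem{Ten} G.~Tenenbaum, \emph{Introduction to analytic and probabilistic number theory}, third edition, Amer. Math. Soc., 2015.

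\bibitem{Yap} J.~W.~Yap, \emph{Uniform bounds on $S$-integral torsion points for $\mathbb G_m$ and elliptic curves}, arXiv:2302.01562.

\end{thebibliography}

\end{document}
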